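\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}

\title[Euler-Stirling statistics and pairs of partitions]
{Euler-Stirling statistics on permutations and pairs of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jin's formula for the joint distribution
of descents, inverse descents, left-to-right minima and right-to-left maxima on
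permutations. Permutations are encoded by multisets of cells, and each multiset is
enclosed between two partitions. Cutting the two partitions where they meet yields
the formula, with no functional equation to solve.

The argument also gives a compact quotient formula for skew-indecomposable
permutations. It follows that the symmetries of Jin's formula are instances of
Heine's transformations, which answers one of her questions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Descents and records are the basic examples of Eulerian and Stirling statistics.
Let $\Sym_n$ be the set of permutations $\pi=\pi_1\cdots\pi_n$ of
$\{1,\ldots,n\}$. An index $i$ with $\pi_i>\pi_{i+1}$ is a \emph{descent} of
$\pi$. We write $\des(\pi)$ for the number of descents and
$\ides(\pi):=\des(\pi^{-1})$. The numbers of left-to-right minima and of
right-to-left maxima are
\begin{align*}
\lmin(\pi)&:=|\{l:\pi_i>\pi_l\text{ for all }i<l\}|,&
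\rmax(\pi)&:=|\{i:\pi_i>\pi_l\text{ for all }l>i\}|.
\end{align*}

The distribution of $(\des,\ides)$ was determined by Carlitz, Roselle and
Scoville \cite{crs}:
\begin{align}\label{E:crs}
\sum_{n\ge0}\sum_{\pi\in\Sym_n}
\frac{u^{\des(\pi)}x^{\ides(\pi)}t^n}{(1-u)^{n+1}(1-x)^{n+1}}
=\sum_{k,m\ge1}\frac{u^{k-1}x^{m-1}}{(1-t)^{km}}.
\end{align}
Garsia and Gessel \cite{gg} refined \eqref{E:crs} by major indices, and Jin
\cite{jin} refined it by records. Her main theorem concerns the series
\begin{align}\label{E:G}
\G=\G(t;x,u,v,q):=\sum_{n\ge1}t^n\sum_{\pi\in\Sym_n}
\frac{u^{\des(\pi)}x^{\ides(\pi)}q^{\lmin(\pi)}v^{\rmax(\pi)}}{(1-u)^n(1-x)^n},
\end{align}
which is denoted by $\G(t;x,u,v,q,1)$ in \cite{jin}. Throughout we put $r:=1-t$ and
\begin{align*}
a_i&:=\frac{x-r^i-xvt}{x-r^i}=1+\frac{xvt}{r^i-x},&
b_i&:=\frac{(1-qt)r^{i-1}-1}{r^i-1},&
p_n&:=\prod_{i=1}^{n}ua_ib_i,
\end{align*}
with $p_0=1$. These are formal power series in $t,u,x$ with coefficients in
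$\mathbb{Q}[q,v]$.

\begin{theorem}[{Jin \cite[Theorem 1]{jin}}]\label{T:1}
We have
\begin{align}
\nonumber\G&=\frac{vt}{1-x}\sum_{n\ge1}\frac{qx-1+(1-q)r^{n-1}}{x-r^n}\,p_{n-1}\\
\label{E:main}&\qquad\times\bigg(1-\frac{ut(q-1)}{x-1}\sum_{n\ge1}
\frac{(x-1-xv)r^{n-1}+xv}{r^n-1}\,p_{n-1}\bigg)^{-1}.
\end{align}
Moreover $\G(t;x,u,v,q)=\G(t;x,u,q,v)=\G(t;u,x,q,v)$, and the quadruples
$(\des,\ides,\rmax,\lmin)$, $(\des,\ides,\lmin,\rmax)$ and
$(\ides,\des,\rmax,\lmin)$ are equidistributed on $\Sym_n$.
\end{theorem}

The proof of \eqref{E:main} in \cite{jin} is the only one we know of. It passes to
inversion sequences by a bijection of Baril and Vajnovszki \cite{bv}, and splits a
class of these sequences into six cases. The result is a functional equation with
two catalytic variables, which is solved by the kernel method and iteration.

We replace all of this by one double count and one factorization. They give the
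following more compact statement, from which \eqref{E:main} follows in a few
lines. Call $\pi\in\Sym_n$ \emph{skew-indecomposable} if there is no $l$ with
$1\le l<n$ such that each of $\pi_1,\ldots,\pi_l$ exceeds each of
$\pi_{l+1},\ldots,\pi_n$. Let $\J$ be the sum \eqref{E:G} restricted to
skew-indecomposable permutations.

\begin{theorem}\label{T:2}
We have
\begin{align*}
\J=\frac{N}{(1-u)(1-x)S},\quad\text{where}\quad
N:=vt\sum_{n\ge1}\frac{qx-1+(1-q)r^{n-1}}{x-r^n}\,p_{n-1},\quad
S:=\sum_{n\ge0}p_n.
\end{align*}
\end{theorem}

Both tools are classical. The encoding of permutations by multisets of cells is
the standard route to \eqref{E:crs}; see Garsia and Gessel \cite{gg} and Petersen's
account by balls in boxes \cite{pet}. The connected pairs of partitions used below
are parallelogram polyominoes. Their generating functions are well known to be
quotients of two $q$-series, by work of Klarner and Rivest \cite{kr}, Delest and
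F\'edou \cite{df}, and Bousquet-M\'elou and Viennot \cite{bmv}. Closest to our
Lemma \ref{L:cut} is the enumeration by area, width and both kinds of corners due
to Delest, Dubernard and Dutour \cite{ddd}. Cutting two paths where they first meet
is also a standard device, and we claim no novelty for that lemma. Our contribution
is the link in Lemma \ref{L:count}, which turns Jin's theorem into a statement
about these polyominoes. The proofs of Theorems \ref{T:1} and \ref{T:2} do not
rely on any cited result.

Section \ref{S:pairs} expresses $\J$ as a sum over pairs of partitions. Section
\ref{S:proof} evaluates this sum and proves both theorems. In Section
\ref{S:final} we answer a question from \cite{jin} about the symmetries.

\section{From permutations to pairs of partitions}\label{S:pairs}

A \emph{cell} is a point $(j,y)$ with positive integer coordinates. It lies in
column $j$ and row $y$.

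\begin{definition}
A \emph{pair of length} $k\ge0$ consists of two integer sequences
$\lambda_1\ge\cdots\ge\lambda_k\ge0$ and $\mu_1\ge\cdots\ge\mu_k\ge0$, with no
containment required. Its \emph{weight} is
\begin{align*}
w(\lambda,\mu):=u^k\cdot x^{\lambda_1}r^{-|\lambda|}(vt)^{d^+(\lambda)}
\cdot r^{|\mu|}(qt)^{d(\mu)}.
\end{align*}
Here $|\cdot|$ is the sum of the entries, $d^+(\lambda)$ is the number of distinct
positive entries of $\lambda$, and $d(\mu)$ is the number of distinct entries of
$\mu$, zero included. The empty pair has weight $1$.

The pair is \emph{grounded} if $k\ge1$ and $\mu_k=0<\lambda_k$. It is
\emph{connected} if it is grounded and $\mu_j<\lambda_{j+1}$ for all $1\le j<k$.
Let $W$ be the total weight of the connected pairs.
\end{definition}

A connected pair satisfies $\mu_j<\lambda_j$ for all $j$. In particular, each
coefficient of $u^kx^m$ in $W$ is a finite sum.

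\begin{definition}
A \emph{configuration} is a finite multiset of cells that meets column $1$ and row
$1$. List its cells in lexicographic order as $(c_1,y_1),\ldots,(c_n,y_n)$. Its
\emph{permutation} $\pi\in\Sym_n$ is obtained by numbering the letters of
$y_1\cdots y_n$ in increasing order, equal letters from left to right. Thus
\begin{align}\label{E:std}
\pi_i>\pi_l\iff y_i>y_l\qquad\text{for all }i<l.
\end{align}
Its \emph{envelope} is the grounded pair of length $k:=c_n$ given by
\begin{align*}
\lambda_j:=\max\{y_i:c_i\ge j\},\qquad \mu_j:=\min\{y_i:c_i\le j\}-1.
\end{align*}
\end{definition}

For example, the configuration $(1,2),(1,3),(2,2),(2,2),(3,1),(3,2)$ has
permutation $263415$ and envelope $\lambda=(3,2,2)$, $\mu=(1,1,0)$.

\begin{lemma}\label{L:env}
If a configuration has permutation $\pi$ and envelope $(\lambda,\mu)$, then
$\lmin(\pi)=d(\mu)$ and $\rmax(\pi)=d^+(\lambda)$. Moreover, $\pi$ is
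skew-indecomposable if and only if $(\lambda,\mu)$ is connected.
\end{lemma}

\begin{proof}
By \eqref{E:std}, $\lmin(\pi)$ is the number of distinct prefix minima of
$y_1\cdots y_n$, and $\rmax(\pi)$ is the number of distinct suffix maxima. Each
column is listed from bottom to top, so these minima are the numbers $\mu_j+1$ and
these maxima are the numbers $\lambda_j$.

Again by \eqref{E:std}, $\pi$ decomposes after position $l$ exactly when
$\min(y_1,\ldots,y_l)>\max(y_{l+1},\ldots,y_n)$. This forces $c_l<c_{l+1}$. Hence
$\pi$ decomposes if and only if, for some $j<k$, all cells in columns $\le j$ lie
strictly above all cells in columns $>j$. This says that $\mu_j\ge\lambda_{j+1}$.
\end{proof}

\begin{lemma}\label{L:count}
We have $ux(1-u)(1-x)\J=W+uxqvt$.
\end{lemma}

\begin{proof}
We sum $t^nu^kx^{\lambda_1}q^{d(\mu)}v^{d^+(\lambda)}$ over all configurations with
connected envelope, in two ways.

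\emph{Fix the permutation $\pi\in\Sym_n$.} The words $y$ satisfying \eqref{E:std}
are given by $y_i=e_{\pi_i}$, where $e_1\le\cdots\le e_n$ increases strictly at
the descents of $\pi^{-1}$. For such a word, the list of cells $(c_i,y_i)$ is
lexicographic exactly when $c_1\le\cdots\le c_n$ increases strictly at the descents
of $\pi$. Here $c_1=e_1=1$, $c_n=k$ and $e_n=\lambda_1$. Summing over the
consecutive differences of $c$ and of $e$ gives
\begin{align*}
\sum u^kx^{\lambda_1}=\frac{u^{1+\des(\pi)}x^{1+\ides(\pi)}}{(1-u)^{n-1}(1-x)^{n-1}}.
\end{align*}
By Lemma \ref{L:env}, the total is $ux(1-u)(1-x)\J$.

\emph{Fix the connected envelope $(\lambda,\mu)$.} Its \emph{diagram} consists of
the $|\lambda|-|\mu|$ cells $(j,y)$ with $\mu_j<y\le\lambda_j$. The diagram has
\begin{itemize}
\item $d(\mu)$ \emph{lower corners} $(j,\mu_j+1)$, where $j=1$ or $\mu_{j-1}>\mu_j$;
\item $d^+(\lambda)$ \emph{upper corners} $(j,\lambda_j)$, where $j=k$ or
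$\lambda_j>\lambda_{j+1}$.
\end{itemize}
The configurations with this envelope are exactly the multisets of cells of the
diagram that contain every corner. In $\sum t^n$, a corner therefore contributes
the factor $t/r$ and any other cell of the diagram the factor $1/r$. So the
envelope contributes $w(\lambda,\mu)$, provided that no cell is a corner of both
kinds.

If column $j$ contains a corner of both kinds, then $\lambda_j=\mu_j+1$. Now $j>1$
would give $\mu_{j-1}\ge\lambda_j$, and $j<k$ would give $\mu_j\ge\lambda_{j+1}$,
both contrary to connectedness. So the only exception is $\lambda=(1)$, $\mu=(0)$.
It contributes $uxqvt/r$ in place of its weight $uxqvt^2/r$, an excess of $uxqvt$.
\end{proof}

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:proof}

Unrestricted pairs and grounded pairs are easy to count, because $\lambda$ and
$\mu$ are chosen independently. The series $W$ is the quotient of the two counts.

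\begin{lemma}\label{L:cut}
We have $WS=T$, where $T:=u\sum_{n\ge1}(a_n-1)(1-r^n)b_n\,p_{n-1}$.
\end{lemma}

\begin{proof}
The coefficient of $u^kx^m$ on either side is a rational function of $t,q,v$. We
may therefore take $0<t<1$ and $q,v>0$, keeping $u$ and $x$ formal. Then all sums
below have positive terms and converge coefficientwise.

Fix $k\ge1$. The differences $\lambda_i-\lambda_{i+1}$ for $1\le i\le k$, with
$\lambda_{k+1}:=0$, are arbitrary non-negative integers, and $d^+(\lambda)$ counts
the non-zero ones. A unit in the $i$-th difference adds $1$ to $\lambda_1$ and $i$
to $|\lambda|$. Likewise, $\mu_k$ and the differences $\mu_i-\mu_{i+1}$ for $i<k$
are arbitrary, and $d(\mu)-1$ counts the non-zero differences. Hence
\begin{align*}
\sum_\lambda x^{\lambda_1}r^{-|\lambda|}(vt)^{d^+(\lambda)}
&=\prod_{i=1}^k\Big(1+vt\,\frac{xr^{-i}}{1-xr^{-i}}\Big)=a_1\cdots a_k,\\
\sum_\mu r^{|\mu|}(qt)^{d(\mu)}
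&=\frac{qt}{1-r^k}\prod_{i=1}^{k-1}\Big(1+qt\,\frac{r^i}{1-r^i}\Big)=b_1\cdots b_k.
\end{align*}
So $S$ is the total weight of all pairs. Requiring $\lambda_k>0$ replaces $a_k$ by
$a_k-1$, and requiring $\mu_k=0$ removes the factor $1/(1-r^k)$. So $T$ is the
total weight of the grounded pairs.

Given a grounded pair of length $k$, let $j$ be the largest index with $1\le j<k$
and $\mu_j\ge\lambda_{j+1}$, or $j=0$ if there is none. Put $h:=\lambda_{j+1}$ and
cut the pair into
\begin{align*}
(\lambda_i-h,\;\mu_i-h)_{1\le i\le j}\qquad\text{and}\qquad
(\lambda_i,\;\mu_i)_{j<i\le k}.
\end{align*}
The first piece is a pair, possibly empty, and the second is a connected pair.
Conversely, take any pair and any connected pair, and let $h$ be the first
$\lambda$-entry of the latter. Adding $h$ to all entries of the former and
concatenating inverts the cut.

It remains to see that the weight is the product of the weights of the pieces. The
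statistics $k$, $\lambda_1$ and $|\lambda|-|\mu|$ are clearly additive. So is
$d^+(\lambda)$, because the values $>h$ of $\lambda$ become the positive values in
the first piece, while the values $\le h$ all occur in the second. So is $d(\mu)$,
because $\mu_i\ge h$ exactly when $i\le j$. Therefore $T=SW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Lemmas \ref{L:count} and \ref{L:cut} give $ux(1-u)(1-x)\J S=T+uxqvtS$. By the
definitions of $a_n$ and $b_n$, and since $r^n+tr^{n-1}=r^{n-1}$,
\begin{align}\label{E:N}
T+uxqvtS=uxvt\sum_{n\ge1}\Big(\frac{1-(1-qt)r^{n-1}}{r^n-x}+q\Big)p_{n-1}=uxN.
\end{align}
Dividing by $ux(1-u)(1-x)S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
For $\sigma\in\Sym_l$ and $\tau\in\Sym_m$, let
$\sigma\ominus\tau:=(\sigma_1+m)\cdots(\sigma_l+m)\tau_1\cdots\tau_m$. Under this
operation all four statistics add, except that $\des$ and $\ides$ each gain an
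extra $1$. Every skew-decomposable permutation is uniquely $\sigma\ominus\tau$ with
$\sigma$ skew-indecomposable. Hence $\G=\J+ux\J\G$, and Theorem \ref{T:2} gives
\begin{align}\label{E:quot}
\G=\frac{\J}{1-ux\J}=\frac{N}{(1-u)(1-x)S-uxN}.
\end{align}
We only have to rewrite the denominator. From $p_n=ua_nb_np_{n-1}$ we get
$(1-u)S=1+u\sum_{n\ge1}(a_nb_n-1)p_{n-1}$. By \eqref{E:N}, the denominator is thus
$1-x+u\sum_{n\ge1}\gamma_np_{n-1}$, where
\begin{align*}
\gamma_n&=(1-x)(a_nb_n-1)-(a_n-1)(1-r^n)b_n-xqvt\\
&=(1-x)(b_n-1)+xvt(b_n-q)
=t(q-1)\,\frac{(x-1-xv)r^{n-1}+xv}{r^n-1}.
\end{align*}
Here we used $(a_n-1)(r^n-x)=xvt$, and then
\begin{align*}
b_n-1=(q-1)\frac{tr^{n-1}}{1-r^n},\qquad b_n-q=(q-1)\frac{r^{n-1}-1}{1-r^n}.
\end{align*}
Dividing the numerator and denominator of \eqref{E:quot} by $1-x$ gives
\eqref{E:main}.

The symmetries follow as in \cite{jin}. The involution
$\pi\mapsto(n+1-\pi_n)\cdots(n+1-\pi_1)$ preserves $\des$ and $\ides$, and
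exchanges $\lmin$ and $\rmax$. The involution $\pi\mapsto\pi^{-1}$ exchanges $\des$
and $\ides$, and preserves $\lmin$ and $\rmax$.
\end{proof}

\section{Final remarks}\label{S:final}

The first question at the end of \cite{jin} asks whether the symmetries in Theorem
\ref{T:1} can be obtained by manipulating the right-hand side of \eqref{E:main}.
For $q=1$, the symmetry in $u$ and $x$ is derived there from a ${}_4\phi_3$
transformation of Jin and Schlosser \cite{js}. We now answer the question in
general.

The algebra in Section \ref{S:proof} shows that the right-hand side of
\eqref{E:main} equals
\begin{align*}
\frac{1}{ux}\cdot\frac{T/S+uxqvt}{(1-u)(1-x)-T/S-uxqvt}.
\end{align*}
So it suffices to prove the symmetries for $T/S$. Write
$(a)_n:=\prod_{i=0}^{n-1}(1-a\rho^i)$ and
\begin{align*}
\phi(a,b;c;z):=\sum_{n\ge0}\frac{(a)_n(b)_n}{(\rho)_n(c)_n}z^n
\end{align*}
for the ${}_2\phi_1$ series in base $\rho$. With $\rho:=1/r$, $Q:=1-qt$ and
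$V:=1-vt$, we have
\begin{align*}
a_i=\frac{1-xV\rho^i}{1-x\rho^i},\qquad b_i=Q\rho\,\frac{1-\rho^{i-1}/Q}{1-\rho^i},
\end{align*}
and therefore
\begin{align*}
S=\phi(1/Q,\,xV\rho;\,x\rho;\,uQ\rho),\qquad
T=\frac{uxqvt^2\rho}{1-x\rho}\,\phi(\rho/Q,\,xV\rho;\,x\rho^2;\,uQ\rho).
\end{align*}
Heine's transformations \cite[(III.1) and (III.3)]{gr} state that
\begin{align*}
\phi(a,b;c;z)=\frac{(b)_\infty(az)_\infty}{(c)_\infty(z)_\infty}\,\phi(c/b,z;az;b)
=\frac{(abz/c)_\infty}{(z)_\infty}\,\phi(c/a,c/b;c;abz/c)
\end{align*}
whenever $\rho$, $z$, $b$ and $abz/c$ have modulus less than $1$. They apply to $S$
and $T$ for $t<0$, $q,v>0$ and small non-zero $u,x$. For both $F=S$ and $F=T$ they
give
\begin{align*}
F(x,u,v,q)=\frac{(xV\rho)_\infty(u\rho)_\infty}{(x\rho)_\infty(uQ\rho)_\infty}\,F(u,x,q,v)
=\frac{(uV\rho)_\infty}{(uQ\rho)_\infty}\,F(x,u,q,v).
\end{align*}
The prefactors cancel in $T/S$, which thus has both symmetries. The Taylor
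coefficients of $T/S$ in $u$ and $x$ are rational in $t,q,v$, so the symmetries
also hold as identities of formal power series.

\end{document}
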